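\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathbf V}
\newcommand{\cond}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{0.87\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title[Homomorphic images of ultraproducts of groups]
{Equational compactness, and homomorphic images\\ of ultraproducts of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homomorphic images of nonprincipal ultraproducts of countably many
groups are characterized.
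They are the homomorphic images of equationally compact groups;
equivalently, the groups in which a system of equations, of any size,
has a solution whenever each finite subsystem has one with the
coefficients replaced by free generators.
In particular, the class obtained does not depend on the ultrafilter.
This settles, in ZFC, questions of G.\,M.\,Bergman
(Kourovka Notebook, Problem~20.10).

The same class consists of the homomorphic images of the groups
$\prod_\omega G_n/\bigoplus_\omega G_n$.
It is closed under direct products, and its members of at most continuum
cardinality are the quotients of one group, an ultrapower of the free
group of rank~$2$.
As an application, we determine which centerless groups with chain
condition on direct factors force all surjections from direct products
to factor through finitely many coordinates.
The proofs rest on Sela's theorems on the first-order theory of free groups.

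The characterization is shown to fail for rings, monoids, lattices, and
nilpotent groups of class~$2$.
A last section shows that, if the continuum hypothesis is false, it is
not enough to test countable systems of equations.
\end{abstract}
\maketitle

\section{Results on equations and saturated algebras}\label{S.alg}

We begin by fixing terminology, and proving three lemmas that will
lead to our main result, Theorem~\ref{T.main}.
An \emph{algebra} will mean a nonempty set with countably many finitary
operations; until \S\ref{S.var}, the only algebras we need are groups.
(General references are \cite{CK} for ultraproducts and saturation,
and \cite{Shelah} for stability.)

\begin{definition}\label{D.basic}
Let $A$ be an algebra.
A \emph{system over} $A$ is a set $\Sigma$ of equations between terms
built from the operations, from elements of $A$ \textup{(}the
coefficients\textup{)}, and from unknowns.
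There may be any number of equations and of unknowns.
We call $\Sigma$ \emph{finitely solvable} if each finite subset of it has
a solution in $A$.
If $f:A\to B$ is a homomorphism, $f(\Sigma)$ is the system over $B$
obtained by applying $f$ to the coefficients.

The algebra $A$ is \emph{equationally compact} \cite{Myc} if every
finitely solvable system over $A$ has a solution in $A$.
It is \emph{pure} in an algebra $A'\supseteq A$ if every finite system
over $A$ with a solution in $A'$ has one in $A$.

Formulas are first-order, and have no parameters unless these are
indicated.
A set of formulas in one free variable $x$, with parameters in $A$, is
\emph{consistent} if each finite subset of it is satisfied by some element
of $A$.
If every countable consistent set is satisfied by some element, $A$ is
\emph{$\aleph_1$-saturated}.

A \emph{pp formula} is an existential quantification of a finite
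conjunction of equations.
Write $\varphi(A,\bar b)$ for the set of elements satisfying
$\varphi(x,\bar b)$.
We call $A$ \emph{pp-equational} if for each pp formula
$\varphi(x,\bar y)$ there is a finite bound on the lengths of strictly
decreasing chains
\[
\varphi(A,\bar b_0)\ \supsetneq\ \varphi(A,\bar b_0)\cap\varphi(A,\bar b_1)
\ \supsetneq\ \dots\ \supsetneq\ \textstyle\bigcap_{j\leq m}\varphi(A,\bar b_j).
\]

Finally, $A$ is \emph{stable} if for every formula $\theta(x,\bar y)$, and
every countable subset $C$ of an algebra elementarily equivalent to $A$,
there are only countably many maximal consistent sets of formulas of the
forms $\theta(x,\bar c)$ and $\neg\theta(x,\bar c)$ with $\bar c$
from~$C$.
\end{definition}

Both of the last two properties pass to elementarily equivalent algebras.
(For the first, note that a given bound for a given $\varphi$ is expressed
by one sentence.)
We shall also use two basic facts about ultrapowers.
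Every ultrapower of $A$ is an elementary extension of $A$, so that $A$ is
pure in it; and ultraproducts with respect to nonprincipal ultrafilters on
$\omega$ are $\aleph_1$-saturated \cite[Theorem~6.1.1]{CK}.

Saturation of this kind speaks only of countable systems.
The first lemma says when it takes care of all systems.
The argument is the one used for abelian groups and modules
(cf.\ \cite{EF}); the chain condition it requires was isolated by Pillay
and Srour \cite{PS}.

\begin{lemma}\label{L.compact}
An $\aleph_1$-saturated pp-equational algebra $A$ is equationally compact.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finitely solvable system over $A$.
Consider the assignments of values in $A$ to some of the unknowns, such
that $\Sigma$ remains finitely solvable when these values are substituted.
A finite subsystem involves only finitely many unknowns, so Zorn's Lemma
gives a maximal such assignment.
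Substitute it in $\Sigma$.
It suffices to show that no unknown remains.

Suppose an unknown $x$ remains.
For each finite $\Sigma_0\subseteq\Sigma$, let $S(\Sigma_0)$ be the set of
values of $x$ that extend to solutions of $\Sigma_0$.
These sets are nonempty, they form a downward directed family, and each
has the form $\varphi(A,\bar b)$ with $\varphi$ a pp formula.
By the chain condition, the intersection of those members of the family
that are given by a fixed $\varphi$ equals the intersection of finitely
many of them.
As there are only countably many $\varphi$, the intersection of the whole
family is that of a countable subfamily, which is nonempty by saturation.
Giving $x$ a value in this intersection contradicts maximality.
\end{proof}

The next lemma is the familiar fact that in a stable theory, types
isolated by countable sets of formulas are dense (see \cite{Lachlan} and
\cite[Chapter~IV]{Shelah}).
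We include the short proof.

\begin{lemma}\label{L.isolate}
Let $M$ be a stable algebra, $P$ a subset of $M$, and $p$ a countable
consistent set of formulas with parameters in $P$.
Then $p$ is contained in a countable consistent set $p'$ of formulas with
parameters in $P$ such that
\cond{d.isolate}{for every formula $\theta(x,\bar a)$ with $\bar a$ from
$P$, some finite conjunction of members of $p'$ implies, in $M$, either
$\theta(x,\bar a)$ or $\neg\theta(x,\bar a)$.}
\end{lemma}

\begin{proof}
Say that a consistent set $q$ \emph{decides} $\theta(x,\bar a)$ if
one of $q\cup\{\theta(x,\bar a)\}$ and $q\cup\{\neg\theta(x,\bar a)\}$ is
inconsistent.
Fix a formula $\theta(x,\bar y)$ and a consistent set $q$.
We claim that by adjoining to $q$ finitely many formulas
$\theta(x,\bar a)$ or $\neg\theta(x,\bar a)$, with the $\bar a$ from $P$,
one can get a consistent set which decides $\theta(x,\bar a)$ for
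\emph{all} $\bar a$ from~$P$.

If not, every consistent set obtained in that way has two further
consistent extensions, one by some $\theta(x,\bar a)$ and one by its
negation.
Iterating, we get a binary tree of such extensions.
It involves only countably many tuples $\bar a$, and its $2^{\aleph_0}$
branches give consistent, pairwise incompatible sets of instances of
$\theta$ and $\neg\theta$.
This contradicts stability.

Now apply the claim to each of the countably many formulas
$\theta(x,\bar y)$ in turn, starting with $p$, and let $p'$ be the union of
the resulting sets.
\end{proof}

The ultrapower $A^\omega/\U$ is a quotient of the reduced power of $A$ by
the filter of cofinite sets, but we shall need a map in the opposite
direction.
Comparisons between these two algebras are in general sensitive to set
theory (cf.\ \cite{FS}).
However, if $A$ is stable, then a part of the ultrapower which is large
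enough to be $\aleph_1$-saturated always maps into the reduced power.
The algebra $E$ below is essentially one of Shelah's primary models
\cite[Chapter~IV]{Shelah}; the maps $h_n$ are the point of the lemma.

\begin{lemma}\label{L.approx}
Let $A$ be a stable algebra, of any cardinality.
Then there are an $\aleph_1$-saturated elementary extension $E$ of $A$ and
set maps $h_n:E\to A$ $(n\in\omega)$, each the identity on $A$, such that
every formula true in $E$ of a tuple $\bar a$ is true in $A$ of
$h_n(\bar a)$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
Let $M$ be an $\aleph_1$-saturated elementary extension of $A$.
Consider pairs consisting of a set $P$ with $A\subseteq P\subseteq M$ and
a sequence of maps $h_n:P\to A$, each the identity on $A$, such that
\cond{d.approx}{whenever $\bar a$ is a tuple from $P$ and
$M\models\theta(\bar a)$, we have $A\models\theta(h_n(\bar a))$ for all
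but finitely many $n$.}
The set $A$ with its identity maps is such a pair, and
\eqref{d.approx} is preserved under unions of chains.
So we may take a maximal pair.
We claim that
\cond{d.realize}{every countable consistent set $p$ of formulas with
parameters in $P$ is satisfied, in $M$, by an element of $P$.}

Enlarge $p$ to a set $p'$ as in Lemma~\ref{L.isolate}, and choose $d\in M$
satisfying $p'$.
We shall show that if $d\notin P$, the $h_n$ can be extended to
$P\cup\{d\}$ so as to preserve \eqref{d.approx}; by maximality this will
prove \eqref{d.realize}.

Enumerate $p'$, with repetitions if necessary, and let
$\chi_k(x,\bar c_k)$ be the conjunction of its first $k+1$ members.
Since $M\models\exists x\,\chi_k(x,\bar c_k)$, by \eqref{d.approx} there
are integers $n_0<n_1<\cdots$ such that
$A\models\exists x\,\chi_k(x,h_n(\bar c_k))$ for all $n\geq n_k$.
For $n_k\leq n<n_{k+1}$, let $h_n(d)$ be an element of $A$ satisfying
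$\chi_k(x,h_n(\bar c_k))$; for $n<n_0$, choose $h_n(d)$ arbitrarily.
Each $\chi_k$ is a conjunct of all later ones, so
\begin{equation}\label{d.chi}
A\models\chi_k(h_n(d),h_n(\bar c_k))\qquad\text{for all }n\geq n_k.
\end{equation}

Now suppose $M\models\theta(d,\bar a)$, with $\bar a$ from $P$.
No $\chi_k(x,\bar c_k)$ can imply $\neg\theta(x,\bar a)$, since $d$
satisfies $p'$.
So by \eqref{d.isolate}, for some $k$,
\[
M\models\forall x\,\bigl(\chi_k(x,\bar c_k)\to\theta(x,\bar a)\bigr).
\]
This is a statement about elements of $P$ alone.
By \eqref{d.approx}, it is true in $A$ of $h_n(\bar c_k)$ and
$h_n(\bar a)$ for all but finitely many $n$.
Together with \eqref{d.chi}, this gives
$A\models\theta(h_n(d),h_n(\bar a))$ for all but finitely many $n$,
completing the proof of \eqref{d.realize}.

Applied to single formulas, \eqref{d.realize} is the Tarski--Vaught
criterion, so $P$ is an elementary subalgebra of $M$.
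Hence $P$ is an elementary extension of $A$, and \eqref{d.realize} says
that it is $\aleph_1$-saturated.
Take $E=P$.
\end{proof}

\section{Free groups, and maps onto reduced products}\label{S.free}

The lemmas above apply to free groups because of the following three
deep theorems, which we use as stated.
\cond{d.Tarski}{(Sela \cite{Sela6}, Kharlampovich and Myasnikov
\cite{KM}.)\ \ For $2\leq k\leq l<\omega$, the standard inclusion of the
free group $F_k$ in $F_l$ is elementary.}
\cond{d.equational}{(Sela \cite[\S2]{Sela8}; see also
\cite[Theorem~2.4]{PSk}.)\ \ Nonabelian free groups of finite rank are
pp-equational.}
\cond{d.stable}{(Sela \cite[Theorem~5.1]{Sela8}.)\ \ Nonabelian free
groups of finite rank are stable.}
(In \cite{Sela8}, the sets defined by pp formulas are called
\emph{Diophantine}, and \eqref{d.equational} is expressed by saying that
Diophantine sets are equational.
The definition used there includes the uniform bound on the lengths of
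chains.)

A free group of infinite rank is the directed union of the subgroups
generated by finite subsets of a basis, so by \eqref{d.Tarski} it is an
elementary extension of $F_2$.
Thus all nonabelian free groups are elementarily equivalent, and
\eqref{d.equational} and \eqref{d.stable} hold in every rank.

For groups $G_n$ $(n\in\omega)$, we write $\bigoplus_\omega G_n$ for the
normal subgroup of $\prod_\omega G_n$ consisting of the elements of finite
support.

\begin{proposition}\label{P.free}
Let $F$ be a nonabelian free group.
Then every $\aleph_1$-saturated elementary extension of $F$ is
equationally compact.
Moreover, there is such an extension $E$ for which the diagonal map
$F\to F^\omega/\bigoplus_\omega F$ extends to a homomorphism
$E\to F^\omega/\bigoplus_\omega F$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{d.equational} and
Lemma~\ref{L.compact}.
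For the second, \eqref{d.stable} allows us to take $E$ and the $h_n$ as in
Lemma~\ref{L.approx}.
For $a,b\in E$ we have $h_n(ab)=h_n(a)\,h_n(b)$ for all but finitely many
$n$, so the map sending $a$ to the class of $(h_n(a))_{n\in\omega}$ is a
homomorphism with the required property.
\end{proof}

\begin{corollary}[to Proposition~\ref{P.free}]\label{C.image}
For any groups $G_n$ $(n\in\omega)$, the group
$\prod_\omega G_n/\bigoplus_\omega G_n$ is a homomorphic image of an
equationally compact group.
\end{corollary}

\begin{proof}
Choose a nonabelian free group $F$ and a surjection
$\pi:F\to\prod_\omega G_n$, with components $\pi_n:F\to G_n$.
The homomorphism $F^\omega\to\prod_\omega G_n$ given by
$(u_n)\mapsto(\pi_n(u_n))$ carries $\bigoplus_\omega F$ into
$\bigoplus_\omega G_n$, and sends the constant sequence with value $u$ to
$\pi(u)$.
So with $E$ as in Proposition~\ref{P.free}, we have homomorphisms
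\[
\textstyle E\ \longrightarrow\ F^\omega/\bigoplus_\omega F\
\longrightarrow\ \prod_\omega G_n/\bigoplus_\omega G_n,
\]
whose composite is already surjective on the subgroup $F$.
\end{proof}

(One could not have used $F^\omega/\bigoplus_\omega F$ itself in place of
$E$, since it is not equationally compact.
Indeed, let $a$ and $b$ be distinct members of a basis of $F$, and for
$S\subseteq\omega$ let $a_S$, $b_S$ be the sequences equal to $a$, $b$ on
$S$ and to $1$ elsewhere.
Modulo $\bigoplus_\omega F$, a sequence $x$ commutes with both $a_S$ and
$b_S$ if and only if $x_n=1$ for almost all $n\in S$.
So equations can say ``$x_n=1$ for almost all $n\in S$'', and likewise
``$x_n=a$ for almost all $n\in T$''.
Letting $S$ and $T$ range over the two sides of a Hausdorff gap, we get a
finitely solvable system with no solution.)

\section{Answering questions from \cite{prod_gp}}\label{S.main}

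For an ultrafilter $\U$ on a set $I$, let $\C(\U)$ denote the class of all
homomorphic images of ultraproducts $\prod_I G_i/\U$ of groups.

These classes arise in the study of homomorphisms on direct products.
Bergman shows in \cite[Proposition~10]{cap_ultra} that under a chain
condition on a group $K$, every surjection from a direct product onto $K$
factors, modulo the center of $K$, through finitely many ultraproducts.
To learn whether such maps in fact depend on only finitely many
coordinates, one needs to know which groups belong to $\C(\U)$ for
nonprincipal $\U$.
He takes up that problem in \cite{prod_gp}, and asks the following
questions about nonprincipal ultrafilters $\U$, $\U'$ on $\omega$ (see
\cite[Question~17]{prod_gp} and its context, and
\cite[Problem~20.10]{Kourovka}).
\cond{d.Q1}{Must $\C(\U)=\C(\U')$?}
\cond{d.Q2}{If not, is there at least a nonprincipal ultrafilter $\U''$ on
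$\omega$ with $\C(\U)\cup\C(\U')\subseteq\C(\U'')$?}

The abelian members of these classes are known: they are the cotorsion
abelian groups, by \cite[Proposition~23]{prod_gp} and Corson
\cite[\S2]{Corson}.
For general groups, Corson \cite[\S4]{Corson} proves that
$\C(\U')\subseteq\C(\U)$ when $\U$ is below $\U'$ in the Rudin--Keisler
order.
He deduces that \eqref{d.Q2} has a positive answer under the
set-theoretic hypothesis of near coherence of filters.
Necessary conditions for membership in $\C(\U)$ are given in
\cite{prod_gp}, \cite{Corson} and \cite{CCK}.
One is \emph{Higman-completeness} in the sense of Herfort and Hojka
\cite{HH}, the solvability of all systems
$x_n=w_n(b_n,x_{n+1})$ $(n\in\omega)$ with the $w_n$ group words.

We can now give conditions that are necessary and sufficient, with no
set-theoretic hypothesis and no restriction on cardinality.

\begin{theorem}\label{T.main}
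For a group $B$, the following conditions are equivalent.
\cond{d.Frechet}{$B$ is a homomorphic image of
$\prod_\omega G_n/\bigoplus_\omega G_n$ for some groups $G_n$.}
\cond{d.some}{$B\in\C(\U)$ for \emph{some} nonprincipal ultrafilter $\U$
on $\omega$.}
\cond{d.all}{$B\in\C(\U)$ for \emph{every} ultrafilter $\U$, on any set.}
\cond{d.ec}{$B$ is a homomorphic image of an equationally compact group.}
\cond{d.solve}{For every free group $F$, every homomorphism $f:F\to B$,
and every finitely solvable system $\Sigma$ over $F$, the system
$f(\Sigma)$ has a solution in $B$.}
\cond{d.extend}{Whenever a free group $F$ is pure in a group $H$, every
homomorphism $F\to B$ extends to a homomorphism $H\to B$.}

In particular, $\C(\U)$ is the same class for all nonprincipal
ultrafilters $\U$ on $\omega$, so that \eqref{d.Q1} and \eqref{d.Q2} have
positive answers.
\end{theorem}

\begin{proof}
We prove \eqref{d.Frechet}$\implies$\eqref{d.ec}$\implies$\eqref{d.solve}%
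$\implies$\eqref{d.extend}$\implies$\eqref{d.all}$\implies$\eqref{d.some}%
$\implies$\eqref{d.Frechet}.

The first implication is Corollary~\ref{C.image}.

Assume \eqref{d.ec}, and let $g:E\to B$ be a surjection with $E$
equationally compact.
Given $F$, $f$ and $\Sigma$ as in \eqref{d.solve}, the freeness of $F$ lets
us write $f=gf'$ with $f':F\to E$.
Solutions in $F$ of finite subsets of $\Sigma$ are carried by $f'$ to
solutions in $E$ of the corresponding subsets of $f'(\Sigma)$.
Hence $f'(\Sigma)$ has a solution in $E$, and $g$ carries it to a solution
of $f(\Sigma)$.

Assume \eqref{d.solve}, let $F$ be free and pure in $H$, and let
$f:F\to B$ be a homomorphism.
Introduce unknowns $x_u$ $(u\in H)$, and let $\Sigma$ consist of the
equations $x_u x_v=x_{uv}$ $(u,v\in H)$ and $x_a=a$ $(a\in F)$.
This system has a solution in $H$, so by purity it is finitely solvable in
$F$.
A solution of $f(\Sigma)$ in $B$ is precisely a homomorphism $H\to B$
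extending $f$.
This proves \eqref{d.extend}.

Assume \eqref{d.extend}, and let $\U$ be an ultrafilter on a set $I$.
Choose a free group $F$ and a surjection $F\to B$.
Since $F$ is pure in $F^I/\U$, this extends to a surjection
$F^I/\U\to B$, proving \eqref{d.all}.

Clearly \eqref{d.all} implies \eqref{d.some}.
Finally, an ultraproduct with respect to a nonprincipal ultrafilter on
$\omega$ is a quotient of $\prod_\omega G_n/\bigoplus_\omega G_n$, so
\eqref{d.some} implies \eqref{d.Frechet}.
\end{proof}

\emph{Remark}: As the proof shows, it suffices to test \eqref{d.solve} on
one surjection $f$, say the canonical map from the free group on the set
$B$.
So that condition is intrinsic to $B$.
Note also that stability is needed only to bring \eqref{d.Frechet} into the
list.
One can go directly from \eqref{d.some} to \eqref{d.ec}: with $F$ as in the
proof of Corollary~\ref{C.image}, the ultrapower $F^\omega/\U$ maps onto
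$\prod_\omega G_n/\U$, and it is equationally compact by the first assertion
of Proposition~\ref{P.free}.

For abelian groups, equational compactness is algebraic compactness, and
the homomorphic images of algebraically compact abelian groups are the
cotorsion abelian groups \cite{Fuchs}.
In view of this and of the results quoted before the theorem, the next
definition extends the classical one.

\begin{definition}\label{D.cotorsion}
A group satisfying the equivalent conditions of Theorem~\ref{T.main} will
be called \emph{cotorsion}.
\end{definition}

(These are the \emph{ui groups} of \cite{Corson} and \cite{CCK}.)
If one works from \eqref{d.some}, it is not evident that the direct product
of even two such groups is again one, since they might come from unrelated
ultrafilters.
But \eqref{d.solve} can be checked one coordinate at a time, so we have

\begin{corollary}[to Theorem~\ref{T.main}]\label{C.closed}
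The class of cotorsion groups is closed under homomorphic images and
arbitrary direct products.\qed
\end{corollary}

\section{Three consequences}\label{S.apps}

In \S\ref{SS.filters} we pass from ultrafilters to arbitrary filters.
In \S\ref{SS.products} we return to the factorization problem of
\cite{cap_ultra}.
In \S\ref{SS.universal} we show that all cotorsion groups of cardinality
at most $2^{\aleph_0}$ have a common source.

\subsection{Arbitrary filters}\label{SS.filters}
Theorem~\ref{T.main} shows that the filter of cofinite subsets of $\omega$
yields the same homomorphic images as the nonprincipal ultrafilters on
$\omega$.
Here is the complete list of filters that do so.

\begin{corollary}\label{C.filters}
For a proper filter $\F$ on a set $I$, the following conditions are
equivalent.
\cond{d.empty}{Some countable subfamily of $\F$ has empty intersection.}
\cond{d.reduced}{The homomorphic images of reduced products
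$\prod_I G_i/\F$ of groups are precisely the cotorsion groups.}
\end{corollary}

\begin{proof}
For any proper $\F$, every cotorsion group is an image of such a reduced
product, by \eqref{d.all} applied to an ultrafilter containing $\F$.

Assuming \eqref{d.empty}, choose members $I=J_0\supseteq J_1\supseteq\cdots$
of $\F$ with empty intersection, and put
$H_n=\prod_{i\in J_n-J_{n+1}}G_i$.
Then $\prod_I G_i=\prod_\omega H_n$, and $\bigoplus_\omega H_n$ has trivial
image in $\prod_I G_i/\F$.
So the latter group and its images satisfy \eqref{d.Frechet}.

Suppose instead that \eqref{d.empty} fails.
The system $x_k=1+4x_{k+1}$ $(k\in\omega)$ over the free group $\Z$ is
finitely solvable.
If it had a solution in $\Z^I/\F$, each equation would hold on a member of
$\F$, so all of them would hold at some $i\in I$, giving a solution in
$\Z$.
But then $3x_k+1=4(3x_{k+1}+1)$ for all $k$, forcing $3x_0+1=0$, which is
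impossible.
So $\Z^I/\F$ does not satisfy \eqref{d.solve}.
\end{proof}

In particular, $\C(\U)$ is the class of cotorsion groups for every
ultrafilter $\U$ that is not countably complete.

\subsection{Surjections from direct products}\label{SS.products}
By the \emph{filter of} a homomorphism $f:H=\prod_I H_i\to K$ we mean the
set of $J\subseteq I$ such that $f$ annihilates
$\prod_{i\in I-J}H_i$.
We shall use these facts from \cite{cap_ultra}, in which
$\U_0,\dots,\U_{n-1}$ are distinct ultrafilters on $I$.
\cond{d.B1}{\cite[Lemma~5 and Corollary~6]{cap_ultra}\ \ The natural map
$H\to H/\U_0\times\dots\times H/\U_{n-1}$ is surjective, and $f$ factors
through it if the filter of $f$ is $\U_0\cap\dots\cap\U_{n-1}$.}
\cond{d.B2}{\cite[Corollary~6 and Proposition~10]{cap_ultra}\ \ If $f$ is
surjective, and $K$ has trivial center and chain condition on direct
factors, then the filter of $f$ is an intersection of finitely many
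ultrafilters.}
(The ``almost direct factors'' of \cite{cap_ultra} are the direct factors
when the center is trivial.)
We can now say which ultrafilters occur.

\begin{proposition}\label{P.which}
Let $K$ be a group with trivial center, and let $\U_0,\dots,\U_{n-1}$ be
distinct ultrafilters on a set $I$, none of them countably complete.
Then $\U_0\cap\dots\cap\U_{n-1}$ is the filter of a surjection from some
direct product $\prod_I H_i$ onto $K$ if and only if $K$ is the direct
product of $n$ nontrivial cotorsion groups.
\end{proposition}

\begin{proof}
Partition $I$ into sets $J_0,\dots,J_{n-1}$ with $J_m\in\U_m$.

Given a surjection $f$ with the stated filter, factor it as in
\eqref{d.B1}, and let $K_m\subseteq K$ be the image of $H/\U_m$.
The $K_m$ centralize one another and generate $K$.
So the intersection of each with the product of the others is central,
hence trivial, and $K=K_0\times\dots\times K_{n-1}$.
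Moreover $K_m=f(\prod_{i\in J_m}H_i)$, which is nontrivial because $I-J_m$
is not in the filter of $f$.
Each $K_m$ is cotorsion by Corollary~\ref{C.filters}.

Conversely, let $K=K_0\times\dots\times K_{n-1}$ with the $K_m$ nontrivial
and cotorsion.
By \eqref{d.all}, $K_m$ is an image of an ultraproduct
$\prod_I H_i^{(m)}/\U_m$.
Put $H_i=H_i^{(m)}$ for $i\in J_m$.
Then $H/\U_m$ maps onto $K_m$, and by \eqref{d.B1} these maps combine to
give a surjection $f:H\to K$.
The image of $\prod_{i\in I-J}H_i$ under $f$ is the product of those $K_m$
for which $J\notin\U_m$, so the filter of $f$ is as required.
\end{proof}

\begin{corollary}\label{C.finite}
Let $K$ be a group with trivial center and chain condition on direct
factors, and $I$ an infinite set of cardinality less than every
uncountable measurable cardinal.
Then every surjection from a direct product $\prod_I H_i$ onto $K$ factors
through the projection to a finite subproduct if and only if $K$ has no
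nontrivial cotorsion direct factor.
\end{corollary}

\begin{proof}
By the hypothesis on $I$, no nonprincipal ultrafilter on $I$ is countably
complete.
If a surjection $f$ does not factor through a finite subproduct, then one
of the ultrafilters given by \eqref{d.B2} is nonprincipal.
The argument of the preceding proof shows that the corresponding
ultraproduct maps onto a nontrivial direct factor of $K$, and this factor
is cotorsion.

Conversely, let $K=K'\times K''$ with $K'$ nontrivial and cotorsion.
Take a nonprincipal ultrafilter $\U$ on $I$, and a surjection
$\prod_I H_i/\U\to K'$.
Replacing one factor $H_{i_0}$ by $K''$ does not change the ultraproduct.
The resulting map $\prod_I H_i\to K'\times K''$ is surjective, and factors
through no finite subproduct.
\end{proof}

\subsection{One group that maps onto all the small ones}\label{SS.universal}
The proof of Theorem~\ref{T.main} used free groups of large rank.
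For groups of at most continuum cardinality, rank $2$ is enough.

\begin{theorem}\label{T.universal}
Let $\U$ be any nonprincipal ultrafilter on $\omega$.
Then the homomorphic images of $F_2^{\,\omega}/\U$ are precisely the
cotorsion groups of cardinality $\leq 2^{\aleph_0}$.
\end{theorem}

\begin{proof}
One inclusion is clear.
For the other, by \eqref{d.extend} it suffices to find a pure free subgroup
of rank $2^{\aleph_0}$ in $F_2^{\,\omega}/\U$.

Let $F_\omega$ be free on $y_0,y_1,\dots\,$.
List as $\theta_0,\theta_1,\dots$ all formulas $\theta(x_0,\dots,x_{k-1})$,
with $k$ varying, that are true in $F_\omega$ of $(y_0,\dots,y_{k-1})$.
Each is then true of every $k$-tuple of distinct basis elements, since
permutations of the basis extend to automorphisms.
So for each $n$, the group $F_\omega$ satisfies the sentence saying that
there exist elements $a_\sigma$ $(\sigma\in\{0,1\}^n)$ such that each
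$\theta_j$ with $j<n$ holds of all tuples of these, of the appropriate
length, having distinct indices.
By \eqref{d.Tarski} we can choose such elements in $F_2$, for every $n$.

For $t\in\{0,1\}^\omega$, let $b_t$ be the class of
$(a_{t|n})_{n\in\omega}$ in $F_2^{\,\omega}/\U$.
If $t_0,\dots,t_{k-1}$ are distinct, so are their restrictions to $n$ for
all large $n$.
Hence $(b_{t_0},\dots,b_{t_{k-1}})$ satisfies in the ultrapower exactly the
formulas that $(y_0,\dots,y_{k-1})$ satisfies in $F_\omega$.
In particular, the $b_t$ freely generate a subgroup $F$.

Suppose a finite system with coefficients in
$\langle b_{t_0},\dots,b_{t_{k-1}}\rangle$ has a solution in the
ultrapower.
Then the corresponding system over $\langle y_0,\dots,y_{k-1}\rangle$ has a
solution in $F_\omega$, and hence in the retract
$\langle y_0,\dots,y_{k-1}\rangle$.
So the given system has a solution in $F$, and $F$ is pure.
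\end{proof}

Thus $F_2^{\,\omega}/\U$ maps onto $\prod_\omega G_n/\bigoplus_\omega G_n$
whenever the $G_n$ are countable, and so onto all ultraproducts of such
groups with respect to other nonprincipal ultrafilters on $\omega$.

\section{Remarks on other varieties}\label{S.var}

The conditions of Theorem~\ref{T.main} make sense in any variety $\V$ of
algebras, if in \eqref{d.Frechet} we use the reduced product by the filter
of cofinite sets.
All the implications in its proof except the first remain valid.
The first does too, provided the free algebras of infinite rank in $\V$
are stable and pp-equational, since \S\ref{S.free} used nothing else.
This applies, for instance, to modules over a countable ring.

In every variety, \eqref{d.all} implies \eqref{d.solve}.
For given $f:F\to B$ and $\Sigma$, let $I$ be the set of finite subsets of
$\Sigma$, and $\W$ an ultrafilter on $I$ containing each of the sets
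$\{i\in I\mid s\in i\}$ $(s\in\Sigma)$.
If $B$ is an image of $\prod_I A_i/\W$, lift $f$ to a map
$F\to\prod_I A_i$, and solve the image of the finite system $i$ in $A_i$.
These solutions combine to a solution in the ultraproduct, which maps to a
solution of $f(\Sigma)$ in $B$.

Using this, we can see that the behavior of groups is not typical.
Below, $\U$ is a nonprincipal ultrafilter on $\omega$.

\begin{proposition}\label{P.fail}
In each of the following varieties there is an algebra satisfying
\eqref{d.some} but not \eqref{d.all}: unital associative rings, monoids,
lattices, and groups that are nilpotent of class at most $2$.
\end{proposition}

\begin{proof}
In the first three cases, let $F$ be free on symbols $p_a$ $(a\in B)$, and
let $f(p_a)=a$.
We show that \eqref{d.solve} fails.

For rings, let $B=\Z^\omega/\U$, and take the system
\[
x=1+2u,\qquad x=y_a\,(1+2p_a)\,z_a\quad(a\in B).
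\]
A finite subsystem is solved in $F$ by taking for $x$ the product of the
relevant elements $1+2p_a$.
A solution in $B$ would give an odd element $x$ divisible by every odd
element, in particular by $3x$; and there is none.

For monoids, let $B=\N^\omega/\U$ under addition, and take the equations
$x=y_a\,p_a\,z_a$.
For lattices, let $B$ be the chain $\N^\omega/\U$, and take the equations
$x=x\vee p_a$.
Both systems are finitely solvable in $F$, and a solution of either in $B$
would give a greatest element of $\N^\omega/\U$.

For the last case, put $R=\Z^\omega/\U$, and let $B$ be the group of upper
unitriangular $3\times 3$ matrices over $R$, an ultrapower of the integral
Heisenberg group.
Write $e_{ij}(r)$ for its elementary matrices.
Let $\W$ be a regular ultrafilter on a set $I$ of cardinality
$2^{\aleph_0}$, so that $S=\Z^I/\W$ has cardinality $2^{2^{\aleph_0}}$
\cite[\S4.3]{CK}.
Suppose $f:G\to B$ is a surjection, with $G$ a $\W$-ultraproduct of groups
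of class at most $2$, and choose $g,h\in G$ mapping to $e_{12}(1)$ and
$e_{23}(1)$.
Elements of $G$ can be raised to exponents in $S$ coordinatewise, and
$[g^s,h^t]=[g,h]^{st}$.
So we can define an additive map $\alpha:S\to R$ with $\alpha(1)=1$ by
$f([g,h]^s)=e_{13}(\alpha(s))$.
The element $f(g^s)$ commutes with $e_{12}(1)$, and has commutator
$e_{13}(\alpha(s))$ with $e_{23}(1)$; hence it is congruent to
$e_{12}(\alpha(s))$ modulo the center.
Likewise $f(h^t)$ is congruent to $e_{23}(\alpha(t))$.
Taking the commutator gives $\alpha(st)=\alpha(s)\alpha(t)$, so $\alpha$ is
a unital ring homomorphism.

Now every nonzero integer divides some product $(2u+1)(3v+1)$, and no such
product is zero.
The first fact passes to $S$ and the second to $R$, so $\alpha$ is
injective.
This is impossible, since $R$ has cardinality $2^{\aleph_0}$.
\end{proof}

The last example is a cotorsion group.
So it is an image of an equationally compact group, but not of one that is
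nilpotent of class at most $2$.
The ultrafilters that witness these failures live on uncountable sets, so
the proposition leaves open the analog of \eqref{d.Q1} in these varieties.

\section{Countable systems are not enough}\label{S.countable}

An abelian group is cotorsion as soon as it is Higman-complete \cite{HH},
a condition on countable systems.
One might hope that in \eqref{d.solve} too, countable systems would
suffice.
This cannot be proved in ZFC, even if we allow all countable systems that
are finitely solvable in the group itself.

\begin{proposition}\label{P.countable}
Suppose $2^{\aleph_0}>\aleph_1$.
Then there is a group $G$ that is not cotorsion, although every countable
finitely solvable system over $G$ has a solution in $G$.
\end{proposition}

\begin{proof}
We build a chain of groups $G_\alpha$ $(\alpha\leq\omega_1)$, taking unions
at limit ordinals, and put $G=G_{\omega_1}$.
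Let $G_0=\langle g\rangle$ be infinite cyclic.

Given $G_\alpha$, consider all pairs $(C,\Sigma)$ with $C$ a countable
subgroup of $G_\alpha$ and $\Sigma$ a finitely solvable system over $C$ in
unknowns $x_0,x_1,\dots\,$.
For each pair, let $D$ be the countable group obtained by adjoining to $C$
generators $x_k$ subject to the relations $\Sigma$.
Any finitely many of these relations can be satisfied in $C$, so $C$ embeds
in $D$.
Let $G_{\alpha+1}$ be the amalgam of $G_\alpha$ with all the groups $D$
along their subgroups $C$.
It is the fundamental group of a star-shaped tree of groups with
$G_\alpha$ at the center \cite{Serre}.

If a finite system over $G_\alpha$ has a solution in $G_{\alpha+1}$, this
follows from finitely many of the new relations.
Those relations can be satisfied in $G_\alpha$, so the system has a solution
there.
Thus $G_\alpha$ is pure in $G_{\alpha+1}$, and by induction $G_0$ is pure in
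$G$.

Given a countable finitely solvable system over $G$, its coefficients and
one solution of each finite subsystem generate a countable subgroup $C$.
This lies in some $G_\alpha$ with $\alpha<\omega_1$, so the system has a
solution in $G_{\alpha+1}$.

Next we claim that
\cond{d.ctble}{for $\alpha<\omega_1$, every abelian subgroup of $G_\alpha$
is countable.}
The initial and limit cases are clear.
Assume \eqref{d.ctble} for $\alpha$, and let an abelian subgroup $A$ of
$G_{\alpha+1}$ act on the Bass--Serre tree of the amalgam.
Vertex stabilizers are conjugates of $G_\alpha$ or of the groups $D$, so
each meets $A$ in a countable subgroup.
If some element of $A$ fixes no vertex, then $A$ acts by translations on
the axis of that element, with countable kernel, and so is countable.

Otherwise, every $a\in A$ has a nonempty fixed subtree $T_a$.
Any two of these meet, since $b\in A$ preserves $T_a$, and so fixes the
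vertex of $T_a$ nearest to $T_b$.
Fix a vertex $v$, and let $v_a$ be the vertex of $T_a$ nearest to $v$.
The path from $v$ to a vertex of $T_a\cap T_b$ passes through both $v_a$ and
$v_b$, so these coincide if they are equally far from $v$.
Hence there are only countably many vertices $v_a$, and $A$ is covered by
their stabilizers.
This proves \eqref{d.ctble}.
It follows that abelian subgroups of $G$ have cardinality at most
$\aleph_1$.

Suppose now that $G$ were cotorsion.
By \eqref{d.extend}, the map $\Z\to G$ sending $1$ to $g$ would extend to a
homomorphism $f:\Z^\omega/\U\to G$, for $\U$ a nonprincipal ultrafilter on
$\omega$.
For $t\in\{0,1\}^\omega$, let $e_t$ be the class of the sequence
$(\sum_{j<n}t_j2^j)_{n\in\omega}$.
If $s$ and $t$ first differ at $k$, then $e_s-e_t=2^k-2^{k+1}u$ for some
$u\in\Z^\omega/\U$.
So an equality $f(e_s)=f(e_t)$ would give $g^{2^k}=f(u)^{2^{k+1}}$,
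contradicting the purity of $\langle g\rangle$.
The $f(e_t)$ are therefore $2^{\aleph_0}$ distinct elements of an abelian
subgroup of $G$, which is impossible.
\end{proof}

In particular, this group is Higman-complete without being cotorsion.
We do not know whether, under the continuum hypothesis, a group in which
all countable finitely solvable systems have solutions must be cotorsion.

\end{document}
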